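\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Bool}{\mathfrak{B}}
\newcommand{\flag}{\mathcal{F}\ell}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Schubert varieties of complexity one]{A short proof of the classification of Schubert varieties of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Masuda and Park characterized the smooth and the singular Schubert varieties of complexity one in $\GL_n(\C)/B$ by patterns, reduced decompositions, generalized Bott--Samelson varieties, Bruhat intervals and Bruhat interval polytopes. We give a short, self-contained proof of these characterizations. The main simplification comes from a one-letter recursion for the faces of the polytope $Q_{e,w}$. It shows that $Q_{e,xy}$ is combinatorially equivalent to $Q_{e,x}\times Q_{e,y}$ whenever $x$ and $y$ have disjoint supports.
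\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset \GL_n(\C)$ be the group of invertible upper triangular matrices and $\T\subset B$ the diagonal torus. Each permutation $w\in\Sym_n$ determines a Schubert variety $X_w=\overline{BwB/B}$ in the flag manifold $\GL_n(\C)/B$. Its dimension is the length $\ell(w)$, and $\T$ acts on it from the left. The \emph{complexity} $c(w)$ of $X_w$ is the smallest codimension of a $\T$-orbit in $X_w$.

Two combinatorial objects accompany $X_w$. One is the Bruhat interval $[e,w]$, and the other is the \emph{Bruhat interval polytope} \cite{KW,TW}
\[
Q_{e,w}=\Conv\{(u(1),\dots,u(n))\mid u\le w\}\subset\R^n .
\]
We write $\Bool_m$ for the Boolean algebra of rank $m$ and $I^m$ for the $m$-cube. Complexity zero is described by the following result, which we recall only for comparison.

\begin{theorem}[\cite{Fan,Kar,LMP1,T07,T12}]
Each of the following is equivalent to $c(w)=0$ and forces $X_w$ to be smooth: neither $321$ nor $3412$ occurs in $w$; no letter is repeated in a reduced decomposition of $w$; $X_w$ is isomorphic to a Bott--Samelson variety; $[e,w]\cong\Bool_{\ell(w)}$; $Q_{e,w}$ has the combinatorial type of $I^{\ell(w)}$.
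\end{theorem}

In complexity one, Bott--Samelson varieties give way to the \emph{generalized Bott--Samelson varieties} \cite{Jant}
\[
Z_{(w_1,\dots,w_r)}=\bigl(\overline{Bw_1B}\times\dots\times\overline{Bw_rB}\bigr)/B^r,
\]
where $B^r$ acts by
\begin{equation}\label{eq:action}
(g_1,\dots,g_r)\cdot(b_1,\dots,b_r)=(g_1b_1,\ b_1^{-1}g_2b_2,\ \dots,\ b_{r-1}^{-1}g_rb_r).
\end{equation}
One speaks of a \emph{flag Bott--Samelson variety} if all the $X_{w_k}$ are flag manifolds \cite{FLS}. The \emph{support} of a permutation is the set of indices $i$ for which $s_i=(i,i+1)$ occurs in a reduced decomposition of it. Lee, Masuda and Park proved the following two theorems.

\begin{theorem}[{\cite[Theorem 1.2]{LMP}}]\label{thm:smooth}
Let $w\in\Sym_n$ have length $\ell$. These six conditions are equivalent.
\begin{enumerate}
\item[$(1')$] $c(w)=1$ and $X_w$ is smooth.
\item[$(2')$] The pattern $321$ occurs exactly once in $w$, and $3412$ does not occur.
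\item[$(3')$] Some reduced decomposition of $w$ has a factor $s_is_{i+1}s_i$ and no further repetition of letters.
\item[$(4')$] $X_w$ is isomorphic to a flag Bott--Samelson variety $Z_{(w_1,\dots,w_{\ell-2})}$ in which the $w_k$ have pairwise disjoint supports, one of them has the form $s_js_{j+1}s_j$, and the others are simple transpositions.
\item[$(5')$] $[e,w]\cong\Sym_3\times\Bool_{\ell-3}$ as posets.
\item[$(6')$] $Q_{e,w}$ has the combinatorial type of the product of a hexagon and $I^{\ell-3}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{LMP}}]\label{thm:singular}
Let $w\in\Sym_n$ have length $\ell$. These six conditions are equivalent.
\begin{enumerate}
\item[$(1'')$] $c(w)=1$ and $X_w$ is singular.
\item[$(2'')$] The pattern $3412$ occurs exactly once in $w$, and $321$ does not occur.
\item[$(3'')$] Some reduced decomposition of $w$ has a factor $s_{i+1}s_is_{i+2}s_{i+1}$ and no further repetition of letters.
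\item[$(4'')$] $X_w$ is isomorphic to a variety $Z_{(w_1,\dots,w_{\ell-3})}$ in which the $w_k$ have pairwise disjoint supports, one of them has the form $s_{j+1}s_js_{j+2}s_{j+1}$, and the others are simple transpositions.
\item[$(5'')$] $[e,w]\cong[e,3412]\times\Bool_{\ell-4}$ as posets.
\item[$(6'')$] $Q_{e,w}$ has the combinatorial type of $Q_{e,3412}\times I^{\ell-4}$.
\end{enumerate}
\end{theorem}

The proof in \cite{LMP} obtains the equivalence of the first three conditions from theorems of Tenner \cite{T12}, Daly \cite{Daly}, and Lakshmibai and Sandhya \cite{LS}. Its longest part concerns the polytope. There, the face criterion of Tsukerman and Williams \cite{TW} is applied to every subinterval, by way of a seven-part lemma on cover relations and a comparison of directed graphs in six cases. Tenner and Vatter \cite{TV} have since explained Tenner's theorem through the inversion graph.

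In this article we prove both theorems from textbook facts on the Bruhat order and the Bruhat decomposition, without quoting any of the results just mentioned. For the polytope, we follow the maximum of a linear function as one letter is appended to $w$ (Lemma~\ref{lem:recursion}). This replaces the face criterion and the whole case analysis built on it. We also make no separate study of the converse implications. For $k=1,\dots,6$ we show that
\[
\begin{array}{c}
(k')\text{ or }(k'')\ \Longrightarrow\ c(w)=1\ \Longrightarrow\ (3')\text{ or }(3''),\\[4pt]
(3')\Longrightarrow(k'),\qquad (3'')\Longrightarrow(k''),
\end{array}
\]
and that $(k')$ and $(k'')$ exclude each other. The argument shows that the isomorphisms in $(4')$ and $(4'')$ may be taken either as abstract or as $\T$-equivariant isomorphisms.

Several ingredients come from earlier work. The use of the inversion graph in Section~\ref{sec:patterns} is that of \cite{TV}, and the two forms in Proposition~\ref{prop:normal} are Daly's \cite{Daly}. Proposition~\ref{prop:iso} is \cite[Corollary 4.5]{LMP}, and it belongs to the theory of fibre bundle structures on Schubert varieties \cite{RS}. We prove it by writing down the inverse map in the model by configurations of flags, as used by Magyar \cite{Mag}. Lemma~\ref{lem:recursion} is close to the work of Besson, Jeralds and Kiers \cite{BJK}, who compare the polytopes of $w$ and $s_iw$ and describe faces by the Demazure product; see also \cite{Gaetz} for the edges of $Q_{e,w}$. Our contribution is the deduction of the product theorem for polytopes from this recursion, and the resulting proof of the classification.

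Section~\ref{sec:prelim} fixes notation and treats Bruhat intervals. Section~\ref{sec:patterns} deals with patterns and reduced decompositions, and Section~\ref{sec:BS} with generalized Bott--Samelson varieties. Section~\ref{sec:polytopes} deals with the polytopes and finishes the proofs.

\section{Preliminaries}\label{sec:prelim}

This section collects the standard facts that we use; see \cite[Chapters 1 and 2]{BB} and \cite{Brion}.

Permutations are written in one-line notation. Right multiplication by $s_i$ exchanges the entries in positions $i$ and $i+1$. We have $u<us_i$ if $u(i)<u(i+1)$, and $us_i<u$ otherwise. Every word in the $s_i$ has a subword that is a reduced decomposition of the same permutation. The \emph{subword property} says that $[e,w]$ is the set of products of subwords of any one reduced decomposition of $w$. In particular, the support $\supp(w)$ is well defined and indexes the atoms of $[e,w]$. The subgroups $W_J=\langle s_j\mid j\in J\rangle$ satisfy $W_J\cap W_K=\{e\}$ when $J\cap K=\emptyset$.

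Put $G=\GL_n(\C)$, and let $E_i\subset\C^n$ be the span of the standard basis vectors $\mathbf e_1,\dots,\mathbf e_i$. We identify $gB\in G/B$ with the flag $(gE_i)_i$. If $\ell(xy)=\ell(x)+\ell(y)$, then $BxB\cdot ByB=BxyB$. The variety $X_w$ is the disjoint union of the cells $BuB/B\cong\C^{\ell(u)}$ with $u\le w$, so its even Betti numbers are
\begin{equation}\label{eq:betti}
b_{2k}(X_w)=\#\{u\le w\mid \ell(u)=k\}.
\end{equation}
The open cell $BwB/B$ is $\T$-equivariantly isomorphic to the representation of $\T$ whose weights are the vectors $\mathbf e_a-\mathbf e_b$, one for each pair $a<b$ such that $b$ stands to the left of $a$ in $w$.

\begin{lemma}\label{lem:interval}
If $x$ and $y$ have disjoint supports, then $\ell(xy)=\ell(x)+\ell(y)$, and $(u,v)\mapsto uv$ is a poset isomorphism $[e,x]\times[e,y]\to[e,xy]$.
\end{lemma}

\begin{proof}
Multiplication is injective on $W_{\supp(x)}\times W_{\supp(y)}$, since the two subgroups meet trivially. Let $u\le x$ and $v\le y$, and concatenate reduced decompositions of $u$ and $v$. Some subword is a reduced decomposition of $uv$. By injectivity its two parts have products $u$ and $v$, so it is the whole word. The subword property now says that the elements below $uv$ are exactly the $u'v'$ with $u'\le u$ and $v'\le v$.
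\end{proof}

Conditions $(3')$ and $(3'')$ say that $w=w_1\cdots w_r$, where the $w_k$ have pairwise disjoint supports and all but one of them are simple transpositions. We call the remaining factor the \emph{core}. It is $s_is_{i+1}s_i$ in $(3')$, where $r=\ell(w)-2$, and $s_{i+1}s_is_{i+2}s_{i+1}$ in $(3'')$, where $r=\ell(w)-3$.

\begin{example}\label{ex:cores}
A core acts as $321$ or $3412$ on a block of consecutive integers and fixes the other integers. Its interval is therefore isomorphic to that of $321$ or $3412$, and its polytope is congruent to $Q_{e,321}$ or $Q_{e,3412}$.

The interval $[e,321]=\Sym_3$ has $6$ elements, and $Q_{e,321}$ is a hexagon. The Schubert variety of $s_is_{i+1}s_i$ is the flag manifold of $E_{i+2}/E_{i-1}\cong\C^3$, so it is smooth.

The elements strictly between $e$ and $3412=s_2s_1s_3s_2$ are
\[
s_1,\,s_2,\,s_3;\quad s_1s_2,\,s_2s_1,\,s_1s_3,\,s_2s_3,\,s_3s_2;\quad
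s_2s_1s_2,\,s_2s_3s_2,\,s_2s_1s_3,\,s_1s_3s_2 .
\]
Thus $[e,3412]$ has $14$ elements. By \eqref{eq:betti}, the four-dimensional Schubert variety of $s_{i+1}s_is_{i+2}s_{i+1}$ has $b_2=3$ and $b_6=4$. It violates Poincar\'e duality, so it is singular.
\end{example}

\section{Patterns and the complexity}\label{sec:patterns}

In this section we show that complexity one means $(3')$ or $(3'')$, and we relate these conditions to patterns.

The \emph{inversion graph} $\Gamma_w$ has vertex set $\{1,\dots,n\}$, with $a<b$ adjacent when $b$ stands to the left of $a$ in $w$. It has $\ell(w)$ edges. Let $\beta(\Gamma_w)$ be the dimension of its cycle space. The following formulas are known \cite{LMP,TV}.

\begin{lemma}\label{lem:complexity}
We have $c(w)=\beta(\Gamma_w)=\ell(w)-|\supp(w)|$.
\end{lemma}

\begin{proof}
The largest orbit dimension is attained on a dense open subset of $X_w$. It is therefore the dimension of the span $L\subset\R^n$ of the weights of the open cell. These weights are the columns of an oriented incidence matrix of $\Gamma_w$, so $c(w)=\ell(w)-\dim L=\beta(\Gamma_w)$.

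Let $s_{i_1}\cdots s_{i_\ell}$ be a reduced decomposition of $w$, and put $\alpha_i=\mathbf e_i-\mathbf e_{i+1}$. Read from left to right, each letter adds one edge to the inversion graph, joining the two entries that it exchanges. The weight of the $k$th edge is $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. As $s_i$ changes every vector by a multiple of $\alpha_i$, this weight is congruent to $\alpha_{i_k}$ modulo the span of $\alpha_{i_1},\dots,\alpha_{i_{k-1}}$. By induction, the first $k$ weights span the same space as $\alpha_{i_1},\dots,\alpha_{i_k}$. Hence $\dim L=|\supp(w)|$.
\end{proof}

An \emph{occurrence} of a pattern $p$ in $w$ is a subsequence of $w$ whose entries are ordered as those of $p$ are. The first assertion below is folklore, and the argument is the one in \cite{TV}.

\begin{lemma}\label{lem:cycles}
The induced cycles of $\Gamma_w$ are triangles and $4$-cycles, and they correspond bijectively to the occurrences of $321$ and of $3412$, respectively. Moreover, $c(w)=1$ if and only if $\Gamma_w$ has exactly one induced cycle.
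\end{lemma}

\begin{proof}
Triangles are the same as occurrences of $321$, and an occurrence of $3412$ induces a $4$-cycle. Conversely, take an induced cycle of length at least $4$, and let $a$ be its leftmost entry in $w$. Let $p$ and $q$ be the neighbours of $a$ on the cycle, with $p$ to the left of $q$. They are not adjacent, so $p<q<a$. The other neighbour $b$ of $p$ lies to the right of $a$ and is not adjacent to $a$, so $b>a>p$. Being adjacent to $p$, it lies to the left of $p$. Thus $a\,b\,p\,q$ is an occurrence of $3412$. Then $b$ is adjacent to $q$, so these four entries make up the whole cycle.

A chord splits a cycle into two shorter ones. Hence the induced cycles span the cycle space, and a unique induced cycle gives $\beta(\Gamma_w)=1$. Conversely, if $\beta(\Gamma_w)=1$, then $\Gamma_w$ has just one cycle, and that cycle has no chord. Now apply Lemma~\ref{lem:complexity}.
\end{proof}

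\begin{proposition}\label{prop:normal}
We have $c(w)=1$ if and only if $(3')$ or $(3'')$ holds. Furthermore, $(3')$ implies $(2')$, and $(3'')$ implies $(2'')$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:complexity}, $c(w)=1$ means that in a reduced decomposition of $w$ one letter occurs twice and no other letter is repeated. This is the case under $(3')$ or $(3'')$.

Conversely, let $c(w)=1$. Choose a reduced decomposition in which the factor $s_j\,\mathbf m\,s_j$ bounded by the repeated letter is as short as possible. Suppose that the largest index $k$ in $\mathbf m$ satisfies $k\ge j+2$. The only letter of the factor that can fail to commute with $s_k$ is $s_{k-1}$, and it occurs at most once. So $s_k$ can be commuted out of the factor on one side or the other, contrary to our choice. In the same way, no index in $\mathbf m$ is less than $j-1$. The word $\mathbf m$ is not empty, since the decomposition is reduced. The factor is therefore one of
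\[
s_js_{j+1}s_j,\qquad s_js_{j-1}s_j=s_{j-1}s_js_{j-1},\qquad s_js_{j+1}s_{j-1}s_j=s_js_{j-1}s_{j+1}s_j .
\]
The first two give $(3')$, and the last gives $(3'')$.

Finally, consider the edges that the letters of the core add to $\Gamma_w$. The core in $(3')$ reverses three entries, so it adds a triangle. The core in $(3'')$ moves two entries past two others, so it adds a $4$-cycle. Since $\beta(\Gamma_w)=1$, this is the only cycle of $\Gamma_w$, and Lemma~\ref{lem:cycles} gives $(2')$ or $(2'')$ accordingly.
\end{proof}

\section{Generalized Bott--Samelson varieties}\label{sec:BS}

In this section we identify $X_w$ with a generalized Bott--Samelson variety and decide when it is smooth.

The automorphism $(g_1,\dots,g_r)\mapsto(g_1,g_1g_2,\dots,g_1\cdots g_r)$ of $G^r$ turns \eqref{eq:action} into the coordinatewise action of $B^r$. It therefore identifies $Z=Z_{(w_1,\dots,w_r)}$ with the irreducible closed subvariety of $(G/B)^r$ formed by the sequences of flags
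\[
(V^1,\dots,V^r),\qquad V^k=g_1\cdots g_kB,\quad g_k\in\overline{Bw_kB}.
\]
If $V^{r-1}=gB$, then $V^r$ ranges over $gX_{w_r}$. Since $G\to G/B$ has local sections, forgetting $V^r$ is a locally trivial fibration with fibre $X_{w_r}$. By induction, $Z$ is smooth if and only if every $X_{w_k}$ is smooth.

\begin{proposition}\label{prop:iso}
Let $w=w_1\cdots w_r$, where the $w_k$ have pairwise disjoint supports. Then $\pi\colon(V^1,\dots,V^r)\mapsto V^r$ is a $\T$-equivariant isomorphism $Z_{(w_1,\dots,w_r)}\to X_w$.
\end{proposition}

\begin{proof}
The map is equivariant. By Lemma~\ref{lem:interval} the lengths of the $w_k$ add up to $\ell(w)$, so $Bw_1B\cdots Bw_rB=BwB$. Thus $\pi$ maps a dense subset of the projective variety $Z$ onto $BwB/B$, and $\pi(Z)=X_w$.

If $i\notin\supp(w_k)$, then $B$ and $w_k$ stabilize $E_i$, and hence so does $\overline{Bw_kB}$. So along the sequence $E,V^1,\dots,V^r$, the $i$-dimensional subspace can change at step $k$ only if $i\in\supp(w_k)$. The supports being disjoint, it changes at most once, and
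\[
V^k_i=\begin{cases}V^r_i&\text{if } i\in\supp(w_1)\cup\dots\cup\supp(w_k),\\ E_i&\text{otherwise.}\end{cases}
\]
These formulas define a morphism $X_w\to Z$ inverse to $\pi$.
\end{proof}

\begin{corollary}\label{cor:geometry}
We have $(3')\Rightarrow(4')\Rightarrow(1')$ and $(3'')\Rightarrow(4'')\Rightarrow(1'')$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:iso} gives the first implication in each chain. Suppose that $X_w\cong Z_{(w_1,\dots,w_r)}$ as in $(4')$ or $(4'')$. Since $X_{s_i}\cong\C P^1$, Example~\ref{ex:cores} shows that $X_w$ is smooth in the first case and singular in the second. By Proposition~\ref{prop:iso} we also have $X_w\cong X_v$ for $v=w_1\cdots w_r$, and $c(v)=1$ by Proposition~\ref{prop:normal}. Finally, Lemma~\ref{lem:complexity} and \eqref{eq:betti} give $c(w)=\dim X_w-b_2(X_w)$, so $c(w)=c(v)$.
\end{proof}

\section{Bruhat interval polytopes}\label{sec:polytopes}

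In this section we compute the faces of $Q_{e,w}$ one letter at a time, deduce the product theorem, and then prove Theorems~\ref{thm:smooth} and~\ref{thm:singular}.

The points $(u(1),\dots,u(n))$ lie on a sphere, so the vertices of $Q_{e,w}$ correspond bijectively to the elements of $[e,w]$. For $\lambda\in\R^n$ put $f_\lambda(u)=\sum_i\lambda_iu(i)$, and let $F_w(\lambda)$ be the set of elements of $[e,w]$ at which $f_\lambda$ is largest. The sets $F_w(\lambda)$ are exactly the vertex sets of the nonempty faces of $Q_{e,w}$.

For $s=s_i$, let $s\lambda$ be $\lambda$ with its coordinates $i$ and $i+1$ exchanged. Then
\begin{equation}\label{eq:swap}
f_{s\lambda}(us)=f_\lambda(u),\qquad
f_\lambda(u)-f_\lambda(us)=(\lambda_{i+1}-\lambda_i)\bigl(u(i+1)-u(i)\bigr).
\end{equation}
Hence $F_s(\lambda)$ is $\{e\}$, $\{e,s\}$ or $\{s\}$ according as $\lambda_i<\lambda_{i+1}$, $\lambda_i=\lambda_{i+1}$ or $\lambda_i>\lambda_{i+1}$. It also follows that $f_\lambda$ is constant on $[e,w]$ if and only if $\lambda$ belongs to
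\[
L_w=\{\nu\in\R^n\mid \nu_i=\nu_{i+1}\text{ for all }i\in\supp(w)\}.
\]
Indeed, necessity is seen by comparing $e$ with the atoms, and sufficiency by building $u\le w$ one letter at a time. Consequently
\begin{equation}\label{eq:dim}
\dim Q_{e,w}=|\supp(w)|,\qquad\text{and}\qquad F_w(\lambda+\nu)=F_w(\lambda)\quad\text{for }\nu\in L_w .
\end{equation}

Let $\sigma_s(\lambda)$ be obtained from $\lambda$ by sorting its coordinates $i$ and $i+1$ into weakly increasing order. Products of sets below are taken in $\Sym_n$.

\begin{lemma}\label{lem:recursion}
If $s$ is a simple transposition with $w<ws$, then
\[
F_{ws}(\lambda)=F_w(\sigma_s(\lambda))\cdot F_s(\lambda).
\]
\end{lemma}

\begin{proof}
Let $s=s_i$. The subword property gives $[e,ws]=[e,w]\cdot\{e,s\}$, and this set is stable under right multiplication by $s$.

If $\lambda_i=\lambda_{i+1}$, then $f_\lambda(u)=f_\lambda(us)$ for all $u$, so $F_{ws}(\lambda)=F_w(\lambda)\cdot\{e,s\}$.

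If $\lambda_i<\lambda_{i+1}$ and $u\in F_{ws}(\lambda)$, then $f_\lambda(u)\ge f_\lambda(us)$, so $u<us$ by \eqref{eq:swap}. One of $u$ and $us$ lies in $[e,w]$, and hence the smaller one, $u$, does. Thus $F_{ws}(\lambda)=F_w(\lambda)$.

If $\lambda_i>\lambda_{i+1}$, then \eqref{eq:swap} and the previous case give $F_{ws}(\lambda)=F_{ws}(s\lambda)\,s=F_w(s\lambda)\,s$.
\end{proof}

\begin{theorem}\label{thm:product}
If $x$ and $y$ have disjoint supports, then $Q_{e,xy}$ is combinatorially equivalent to $Q_{e,x}\times Q_{e,y}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:interval}, $(u,v)\mapsto uv$ is a bijection between the vertex sets. We must show that the sets $F_{xy}(\lambda)$ are precisely the products $F_x(\mu)\cdot F_y(\lambda)$ with $\lambda,\mu\in\R^n$.

Fix a reduced decomposition $y=t_1\cdots t_m$, and put $\sigma=\sigma_{t_1}\circ\dots\circ\sigma_{t_m}$. Since $\ell(xy)=\ell(x)+m$, we may apply Lemma~\ref{lem:recursion} to remove $t_m,\dots,t_1$ in turn. This gives $F_{xy}(\lambda)=F_x(\sigma(\lambda))\cdot\Pi$ for a set $\Pi$ that does not depend on $x$. The case $x=e$ shows that $\Pi=F_y(\lambda)$. Therefore
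\begin{equation}\label{eq:faces}
F_{xy}(\lambda)=F_x(\sigma(\lambda))\cdot F_y(\lambda),
\end{equation}
and every face is a product.

Conversely, let $\lambda$ and $\mu$ be given. The differences $\nu_{i+1}-\nu_i$ of a vector can be prescribed freely, and the supports are disjoint. So there is a $\nu\in L_y$ with $\sigma(\lambda)+\nu-\mu\in L_x$. Each $\sigma_{t_k}$ sorts two coordinates on which $\nu$ is constant, so $\sigma(\lambda+\nu)=\sigma(\lambda)+\nu$. Now \eqref{eq:faces} and \eqref{eq:dim} give $F_{xy}(\lambda+\nu)=F_x(\mu)\cdot F_y(\lambda)$.
\end{proof}

The analysis in \cite[Section 5]{LMP} covers the case in which $x$ or $y$ is a simple transposition. It also allows intervals not starting at $e$, which the main theorems do not require.

\begin{example}
Take $x=s_1$ and $y=s_2s_3s_2$, so that $xy=2431$ and $Q_{e,xy}$ is a hexagonal prism. For $\lambda=(0,1,0,0)$ we have $\sigma(\lambda)=(0,0,0,1)$ and $F_y(\lambda)=\{1423,1432\}$. Formula \eqref{eq:faces} yields the quadrilateral face
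\[
\{e,s_1\}\cdot\{1423,1432\}=\{1423,\,1432,\,2413,\,2431\}.
\]
\end{example}

\begin{proof}[Proof of Theorems~\ref{thm:smooth} and~\ref{thm:singular}]
We check three statements.

\smallskip
(a) \emph{Condition $(3')$ implies every $(k')$, and $(3'')$ implies every $(k'')$.}
For $k=1,2,4$ see Proposition~\ref{prop:normal} and Corollary~\ref{cor:geometry}. For $k=5,6$, apply Lemma~\ref{lem:interval} and Theorem~\ref{thm:product} repeatedly to $w=w_1\cdots w_r$. Each simple transposition contributes a factor $\Bool_1$ to the interval and a segment to the polytope. The core contributes the factor described in Example~\ref{ex:cores}.

\smallskip
(b) \emph{Each of the twelve conditions implies $c(w)=1$.}
For $k=1$ there is nothing to prove. For $k=2,3,4$ use Lemma~\ref{lem:cycles}, Proposition~\ref{prop:normal} and Corollary~\ref{cor:geometry}, respectively. The posets in $(5')$ and $(5'')$ have $\ell-1$ atoms, and the polytopes in $(6')$ and $(6'')$ have dimension $\ell-1$. On the other hand, the number of atoms of $[e,w]$ and the dimension of $Q_{e,w}$ both equal $|\supp(w)|$. So Lemma~\ref{lem:complexity} settles $k=5,6$.

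\smallskip
(c) \emph{Conditions $(k')$ and $(k'')$ cannot both hold.}
This is clear for $k=1,2$, and it follows from Corollary~\ref{cor:geometry} for $k=3,4$. For $k=5,6$, the number of elements of $[e,w]$ would be both $6\cdot2^{\ell-3}$ and $14\cdot2^{\ell-4}$, which is impossible.

\smallskip
Now assume $(k')$. By (b) and Proposition~\ref{prop:normal}, either $(3')$ or $(3'')$ holds. The latter would give $(k'')$ by (a), contradicting (c). So $(3')$ holds, and with (a) this proves Theorem~\ref{thm:smooth}. Exchanging the primed and the doubly primed conditions proves Theorem~\ref{thm:singular}.
\end{proof}

\end{document}
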